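\documentclass[12pt]{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}{Example}

\newcommand{\HH}{\mathcal{H}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\title[Frames of Continuous Powers via Interpolation]{Frames Induced by Continuous Powers of an Operator via Lagrange Interpolation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $A$ be a bounded normal operator on a separable Hilbert space $\HH$ and let $\G\subset\HH$ be countable. The two main theorems of Aldroubi, Huang and Petrosyan on frames $\{A^tg:g\in\G,t\in[0,L]\}$ concern the discretization of time and the independence of the frame property from $L$. We derive both from one estimate, the Lagrange remainder bound for the function $t\mapsto z^t$. No complex analysis or compactness argument is needed, and both conclusions become stronger. For a Bessel system $\G$, sufficiently many sampling times can be placed anywhere in $[0,L]$. Independence from $L$ holds for every normal operator, which includes the case conjectured by those authors.
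\end{abstract}

\maketitle

\section{Introduction}
Frames go back to the work of Duffin and Schaeffer on non-harmonic Fourier series \cite{DS52}. A family $\{\phi_n\}$ in a separable Hilbert space $\HH$ is a frame when $\sum_n|\la f,\phi_n\ra|^2$ lies between two fixed positive multiples of $\|f\|^2$ for all $f\in\HH$, and it is a Bessel system when the upper estimate holds. The two estimates say that $f$ can be recovered stably from the samples $\la f,\phi_n\ra$.

\subsection{Dynamical sampling and frames induced by continuous powers}
In dynamical sampling, a signal evolves under a known operator and is measured repeatedly by a fixed countable set of sensors $\G\subset\HH$; see the survey \cite{ACKM}. If the measurements are taken throughout a time interval $[0,L]$, stable recovery amounts to the existence of $c,C>0$ such that
\begin{equation}\label{SCF}
c\|f\|^2\le\sum_{g\in\G}\int_0^L|\la f,A^tg\ra|^2dt\le C\|f\|^2,\quad\text{for all }f\in\HH.
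\end{equation}
Here $A^t$ is the adjoint of the evolution up to time $t$. A system $\{A^tg\}_{g\in\G,t\in[0,L]}$ satisfying \eqref{SCF} is called a \emph{semi-continuous frame}. It is natural to ask whether finitely many measurement times suffice, and whether the value of $L$ matters.

\subsection{Earlier results on dynamical sampling and frames}
Aldroubi, Huang and Petrosyan addressed these questions in the two main theorems of \cite{AHP19}.

\begin{theorem}[{\cite[Theorem 5.4]{AHP19}}]\label{OldDisc}
Let $A\in\mathcal B(\HH)$ be normal and let $\G$ be a Bessel system. If \eqref{SCF} holds, then there is $\delta>0$ such that $\{A^{t_i}g\}_{g\in\G,1\le i\le n}$ is a frame whenever $0=t_1<\dots<t_n<t_{n+1}=L$ and all the gaps $t_{i+1}-t_i$ are less than $\delta$. When $A$ is invertible, \eqref{SCF} is equivalent to $\{A^{t_i}g\}_{g\in\G,1\le i\le n}$ being a frame for some $0=t_1<\dots<t_n<L$.
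\end{theorem}

\begin{theorem}[{\cite[Theorem 5.5]{AHP19}}]\label{OldL}
Let $A\in\mathcal B(\HH)$ be self-adjoint and invertible, and let $\G$ be countable. Then the system $\{A^tg\}_{g\in\G,t\in[0,L]}$ is a semi-continuous frame for $L=1$ if and only if it is one for every $0<L<\infty$.
\end{theorem}

They conjectured that Theorem \ref{OldL} extends to normal reductive operators \cite[Conjecture 5.6]{AHP19}. Their proof of Theorem \ref{OldDisc} removes a neighborhood of $t=0$ and compares the rest of the integral with a Riemann sum. D\'iaz Mart\'in, Medri and Molter \cite{DMM21} adapted this argument to the groups $e^{tB}$ with $B$ bounded. The proof of Theorem \ref{OldL} is considerably longer. It uses Theorem \ref{OldDisc}, a theorem showing that $\G$ must be Bessel \cite[Theorem 4.3]{AHP19}, series of holomorphic functions, and Montel's theorem. It also splits $A$ into positive and negative parts and all vectors into real and imaginary parts.

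In control theory, \eqref{SCF} is known as exact observability; see \cite{DMM20} for the dictionary. For bounded generators and bounded control operators, Korobov and Rabah \cite{KR79} characterized the dual property, exact controllability, by a Kalman-type condition in which time does not appear. Their criterion, combined with duality and \cite[Theorem 4.3]{AHP19}, gives another route to independence from $L$ when $A$ is invertible. In finite dimensions, it is known that observability survives arbitrary sampling once there are enough sampling times \cite{WLYGX11}.

\subsection{Contributions and Organization}
We prove Theorems \ref{OldDisc} and \ref{OldL} from a single observation: up to a small error in operator norm, $A^s$ is a linear combination of the powers $A^t$ at any sufficiently large set of nearby times (Lemma \ref{Interp}). By the triangle inequality, the measurements at those times control the measurement at time $s$, up to an error that the lower frame bound absorbs. Applied to measurements at single instants, this gives Theorem \ref{OldDisc}. Applied to measurements over short time windows, it gives Theorem \ref{OldL}, with no need to know that $\G$ is Bessel. The only tools are the functional calculus of a normal operator and the remainder formula for polynomial interpolation.

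Several ideas are borrowed. The use of analyticity in time, for which Lemma \ref{Interp} is an elementary substitute, comes from \cite{AHP19}, as does the averaging argument for (iii)$\Rightarrow$(i) in Theorem \ref{Disc}. Interpolation is a classical way to propagate smallness of analytic functions, and such propagation has been used for observability from measurable sets \cite{AE13,WZ17}. The invertibility of $A$ in Theorem \ref{Disc} is an instance of the principle that exact controllability forces one-sided invertibility of the semigroup \cite{LW83}. None of the results of these papers is used in the proofs.

Section \ref{prelim} recalls the two tools. Section \ref{frames} states the results, which contain Theorems \ref{OldDisc} and \ref{OldL} and the conjecture, and then proves them.

\section{Notation and preliminaries}\label{prelim}

\subsection{Normal operators}
Throughout, $\HH\ne\{0\}$ is a complex separable Hilbert space, $A\in\mathcal B(\HH)$ is normal, and $\G\subset\HH$ is countable. For $z\neq0$ and $t\ge0$, put $z^t=e^{t\log z}$, where $\log z=\ln|z|+i\arg z$ and $\arg z\in[-\pi,\pi)$. Put $0^0=1$ and $0^t=0$ for $t>0$. The Borel functional calculus defines $A^t$, and we write $A^{*t}$ for $(A^t)^*$. Recall that $\|\phi(A)\|\le\sup_{z\in\sigma(A)}|\phi(z)|$ for every bounded Borel function $\phi$. We have $A^{s+t}=A^sA^t$ and $\|A^t\|\le\|A\|^t$. If $A$ is invertible, then $\|A^{*t}f\|\ge\|A^{-1}\|^{-t}\|f\|$.

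For a compact interval $J\subset[0,\infty)$ of positive length, and for a finite set $T\subset[0,\infty)$, define
\[
\|f\|_J^2=\sum_{g\in\G}\int_J|\la f,A^tg\ra|^2dt,\qquad
\|f\|_T^2=\sum_{g\in\G}\sum_{t\in T}|\la f,A^tg\ra|^2 .
\]
Each of $\|f\|_J$ and $\|f\|_T$ is the $L^2$ norm of a linear function of $f$, so it is a seminorm whenever it is finite on $\HH$. The middle term of \eqref{SCF} is $\|f\|_{[0,L]}^2=\int_0^L\|f\|_{\{t\}}^2dt$. For time sets $J$ of either kind, the identity $\la A^{*s}f,A^tg\ra=\la f,A^{s+t}g\ra$ gives
\begin{equation}\label{shift}
\|A^{*s}f\|_J=\|f\|_{s+J},\quad s\ge0.
\end{equation}

\subsection{Lagrange interpolation}
For a set $T$ of $n\ge1$ points in $[a,b]$, let
\[
\ell_t(s)=\prod_{u\in T\setminus\{t\}}\frac{s-u}{t-u}\quad(t\in T),\qquad
\Lambda_T=\max_{s\in[a,b]}\sum_{t\in T}|\ell_t(s)|.
\]
If $\phi\in C^n[a,b]$ and $s\in[a,b]$, then
\begin{equation}\label{Lagrange}
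\Big|\phi(s)-\sum_{t\in T}\ell_t(s)\phi(t)\Big|\le\frac{(b-a)^n}{n!}\max_{[a,b]}|\phi^{(n)}|.
\end{equation}
For real $\phi$, Rolle's theorem shows that the difference on the left equals $\frac1{n!}\phi^{(n)}(\xi)\prod_{t\in T}(s-t)$ for some $\xi\in[a,b]$; see \cite[Theorem 3.1.1]{Davis}. For complex $\phi$, multiply $\phi$ by a unimodular constant that makes the difference real, and take real parts.

\section{Frames generated by the action of bounded normal operators}\label{frames}
The first theorem shows that a discretization succeeds as soon as it has enough points, wherever they lie. The proofs are given in Subsection \ref{proofs}.

\begin{theorem}\label{Disc}
Let $A\in\mathcal B(\HH)$ be normal, let $\G$ be a Bessel system in $\HH$, and let $0<L<\infty$. The following are equivalent.
\begin{enumerate}[label=(\roman*)]
\item $\{A^tg\}_{g\in\G,t\in[0,L]}$ is a semi-continuous frame for $\HH$.
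\item $A$ is invertible, and there is $N\ge1$ such that $\{A^tg\}_{g\in\G,t\in T}$ is a frame for $\HH$ for every finite $T\subset[0,L]$ with at least $N$ points.
\item $A$ is invertible, and $\{A^tg\}_{g\in\G,t\in T}$ is a frame for $\HH$ for some finite $T\subset[0,L)$.
\end{enumerate}
\end{theorem}

Theorem \ref{OldDisc} follows with $\delta=L/N$. Indeed, a partition with gaps less than $L/N$ has $n>N$, so (i)$\Rightarrow$(ii) gives the first assertion and one direction of the second. The other direction is (iii)$\Rightarrow$(i).

The next theorem contains Theorem \ref{OldL} and its conjectured extension. The operator need not be self-adjoint, reductive, or invertible.

\begin{theorem}\label{AllL}
Let $A\in\mathcal B(\HH)$ be normal and let $\G\subset\HH$ be countable. If $\{A^tg\}_{g\in\G,t\in[0,L]}$ is a semi-continuous frame for $\HH$ for one $L\in(0,\infty)$, then it is a semi-continuous frame for every $L\in(0,\infty)$.
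\end{theorem}

The following system, taken from \cite[Example 1]{AHP19}, shows that Theorem \ref{AllL} applies to frames that cannot be discretized by finitely many times. In particular, the Bessel hypothesis in Theorem \ref{Disc} is needed.

\begin{example}
Let $\{e_k\}_{k\ge1}$ be the standard basis of $\ell^2(\N)$, let $Ae_k=e^{-k^2}e_k$, and let $\G=\{ke_k\}_{k\ge1}$. Then $A$ is not invertible, and
\[
\|f\|_{[0,L]}^2=\frac12\sum_{k\ge1}\big(1-e^{-2k^2L}\big)|\la f,e_k\ra|^2,
\]
so \eqref{SCF} holds for every $L>0$. For finite $T$, however, $\|e_k\|_T^2=k^2\sum_{t\in T}e^{-2k^2t}$ tends to $\infty$ if $0\in T$, and to $0$ otherwise.
\end{example}

\subsection{Proofs of Section \ref{frames}}\label{proofs}
Both theorems rest on the following lemma.

\begin{lemma}\label{Interp}
Let $0\le a<b$, and assume that $A$ is invertible or that $b\le 3a/2$. Then there is $M<\infty$ such that, for every set $T$ of $n\ge1$ points in $[a,b]$ and every $s\in[a,b]$,
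\begin{equation}\label{OpInterp}
\Big\|A^s-\sum_{t\in T}\ell_t(s)A^t\Big\|\le2^{-n}M.
\end{equation}
Consequently, if $J$ is an interval or a finite set with $\|f\|_J\le K\|f\|$ for all $f\in\HH$, then
\begin{equation}\label{key}
\|f\|_{s+J}\le\Lambda_T\max_{t\in T}\|f\|_{t+J}+2^{-n}MK\|f\|,\quad\text{for all }f\in\HH.
\end{equation}
\end{lemma}

\begin{proof}[\textbf{Proof of Lemma \ref{Interp}}]
Put $r=2(b-a)$, and let $z\in\sigma(A)\setminus\{0\}$. Apply \eqref{Lagrange} to $\phi(t)=z^t$, and use $x^n/n!\le e^x$ with $x=r|\log z|$:
\[
\Big|z^s-\sum_{t\in T}\ell_t(s)z^t\Big|
\le2^{-n}\,\frac{(r|\log z|)^n}{n!}\max_{t\in[a,b]}|z|^t
\le2^{-n}e^{\pi r}\max_{t\in[a,b]}\max\{|z|^{t+r},|z|^{t-r}\}.
\]
The last maximum is bounded independently of $z$, because either $\sigma(A)$ is bounded away from $0$, or $t-r\ge a-r\ge0$. If $0\in\sigma(A)$, then $a>0$, and the left side vanishes at $z=0$. The functional calculus now gives \eqref{OpInterp}.

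Taking adjoints, $A^{*s}f$ differs from $\sum_{t\in T}\ell_t(s)A^{*t}f$ by a vector of norm at most $2^{-n}M\|f\|$. The triangle inequality for $\|\cdot\|_J$ and \eqref{shift} give \eqref{key}.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{Disc}}]
Let $K^2$ be a Bessel constant of $\G$. By \eqref{shift},
\[
\|f\|_{\{t\}}\le K\|A^{*t}f\|\le K\|A\|^t\|f\|.
\]
Thus all the upper frame bounds hold, and only the lower bounds need proof.

(i)$\Rightarrow$(ii). Let $c$ be as in \eqref{SCF}. Suppose that $0\in\sigma(A)$. For each $0<\rho<1$, there is a unit vector $f$ in the spectral subspace of $A$ for the disk $\{|z|<\rho\}$. It satisfies $\|A^{*t}f\|\le\rho^t$, so $c\le K^2\int_0^L\rho^{2t}dt$. This fails as $\rho\to0$. Hence $A$ is invertible.

Let $M$ be given by Lemma \ref{Interp} for $[a,b]=[0,L]$, and choose $N\ge1$ with $2^{-N}MK\le\frac12\sqrt{c/L}$. Let $T\subset[0,L]$ be finite with at least $N$ points, and let $f\in\HH$. Since $\int_0^L\|f\|_{\{s\}}^2ds\ge c\|f\|^2$, some $s\in[0,L]$ satisfies $\|f\|_{\{s\}}\ge\sqrt{c/L}\,\|f\|$. Then \eqref{key} with $J=\{0\}$ gives
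\[
\sqrt{c/L}\,\|f\|\le\|f\|_{\{s\}}\le\Lambda_T\|f\|_T+\tfrac12\sqrt{c/L}\,\|f\|.
\]
So $c/(4L\Lambda_T^2)$ is a lower frame bound for $\{A^tg\}_{g\in\G,t\in T}$.

(ii)$\Rightarrow$(iii). Take any $N$ points of $[0,L)$.

(iii)$\Rightarrow$(i). Let $c_T$ be a lower frame bound for $\{A^tg\}_{g\in\G,t\in T}$, and put $h=L-\max T>0$. By \eqref{shift},
\[
|T|\,\|f\|_{[0,L]}^2\ge\sum_{t\in T}\|f\|_{[t,t+h]}^2=\int_0^h\|A^{*s}f\|_T^2\,ds\ge c_T\|f\|^2\int_0^h\|A^{-1}\|^{-2s}ds.\qedhere
\]
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{AllL}}]
Assume that \eqref{SCF} holds on $[0,L]$. For every integer $k\ge1$, \eqref{shift} gives
\[
\|f\|_{[0,kL]}^2=\sum_{j=0}^{k-1}\|A^{*jL}f\|_{[0,L]}^2\le C\|f\|^2\sum_{j=0}^{k-1}\|A\|^{2jL}.
\]
So an upper frame bound holds on every bounded interval. A lower frame bound persists when the interval is enlarged. It is therefore enough to obtain a lower bound on $[0,6L/7]$, since repeating this step reaches arbitrarily short intervals.

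Write $L=7h$. We apply Lemma \ref{Interp} with $[a,b]=[4h,6h]$, $J=[0,h]$, $K=\sqrt C$ and $s=6h$. Choose $n\ge1$ with $2^{-n}M\sqrt C\le\frac12\sqrt c$, and let $T$ consist of any $n$ points of $[4h,5h]$. Then $s+J=[6h,7h]$, while $t+J\subset[0,6h]$ for all $t\in T$. By \eqref{key},
\[
\sqrt c\,\|f\|\le\|f\|_{[0,6h]}+\|f\|_{[6h,7h]}\le(1+\Lambda_T)\|f\|_{[0,6h]}+\tfrac12\sqrt c\,\|f\|.
\]
Hence $c/\big(4(1+\Lambda_T)^2\big)$ is a lower frame bound on $[0,6h]$.
\end{proof}

\begin{remark}
If only Theorem \ref{OldDisc} is wanted, even Lemma \ref{Interp} can be omitted. Once $A$ is known to be invertible, $t\mapsto A^t$ is uniformly continuous in norm on $[0,L]$. Choose $\delta$ so that $K\|A^s-A^t\|\le\frac12\sqrt{c/L}$ for $|s-t|<\delta$. The time $s$ found in the proof of (i)$\Rightarrow$(ii) is within $\delta$ of some partition point $t_i$ with $i\le n$, and then $\|f\|_{\{t_i\}}\ge\frac12\sqrt{c/L}\,\|f\|$.
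\end{remark}

\end{document}
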